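\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\rm(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{The rotation-invariant $\Phi^4$-measure and its flow on $\R^3$\\ through an induction on scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Albeverio and Kusuoka on the $\Phi^4_3$-model with smooth cut-offs in space and momentum. At any coupling and any positive mass the stationary solutions of the stochastic quantization equations are tight. Every limit measure has all moments in weighted Besov spaces and is non-Gaussian. For symmetric cut-offs it is also rotation invariant and reflection positive. All this follows from one bound on the pointwise moments of the field at a given scale. The bound is proved by induction on the scale, using second-order perturbation theory and the maximum principle. No singular equation is solved, and no renormalized product is estimated in a space of distributions. The original argument for reflection positivity has a known gap, which the present proof closes.
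\end{abstract}

{\bf AMS Classification Numbers:} 81S20, 81T08, 81T17, 60H15

\section{Introduction}

\subsection{Background}

The $\Phi^4_3$-measure is obtained by perturbing the massive free field on $\R^3$ with a renormalized quartic interaction. To pass from it to a relativistic quantum field one needs, among other things, Euclidean invariance and reflection positivity \cite{OS}. These two requirements favour different regularizations. A lattice preserves reflection positivity and breaks rotations, whereas a radial momentum cut-off does the opposite.

Ultraviolet stability of the model was proved by Glimm and Jaffe \cite{GJ73}, and a probabilistic multiscale approach was given in \cite{Ben}. At weak coupling the infinite-volume theory was constructed by cluster expansions \cite{FO,MS} and, from the lattice, by correlation inequalities \cite{BFS}. Regularity structures \cite{Ha} and paracontrolled distributions \cite{GIP} opened another route, through the stochastic quantization equation. It led to a priori bounds at any coupling \cite{MW,MoW} and to the lattice construction of Gubinelli and Hofmanov\'a \cite{GH}. On the torus, considerable simplifications are due to Barashkov and Gubinelli \cite{BG} and to Jagannath and Perkowski \cite{JP}. Their arguments still start from bounds on several renormalized polynomials of a Gaussian field in spaces of negative regularity. At high temperature, Euclidean invariance now follows from ergodicity of the dynamics \cite{DHYZ,PW}. For a recent discussion of rotation invariance see \cite{Du2}.

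Albeverio and Kusuoka \cite{AK} treat rotation-invariant cut-offs on $\R^3$ at any coupling. They combine paracontrolled calculus, weighted energy estimates, and commutator bounds between the weights and the cut-offs. Their argument for reflection positivity uses a Markov property of the cut-off free field, and Bailleul, Dang, Ferdinand, Leclerc and Lin \cite{BDFLL} showed that this property fails. We know of no later proof of reflection positivity for these limit measures.

Here we prove both main theorems of \cite{AK} by a more elementary method. Let $\varphi_t$ be the field at momentum scale $t$, and let $f_t$ be the force acting on it once the higher scales have been integrated out. Two estimates feed each other.
\begin{enumerate}
\item If $\varphi_s$ is of size at most $s^{0.55}$ for all $s\ge t$, then $f_t$ equals an explicit polynomial of degree five up to a small error. This is power counting.
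\item If $f_t$ has this form, then $\varphi_t$ is of size at most $t^{0.52}$. This is the maximum principle for the Langevin equation of the law of $\varphi_t$, an equation whose noise is smooth in space.
\end{enumerate}
Sizes are measured by $p$-th moments at a point. Each passage through (i) and (ii) divides $p$ by a fixed number. On the other hand, the Gaussian terms grow only like $\sqrt p$, so we can afford to let $p$ be a small power of $t$. The induction then closes. Its estimates are H\"older's and Minkowski's inequalities for smooth fields. Paraproducts, commutator lemmas, Schauder estimates and weighted energy inequalities do not occur, and Besov spaces enter only when the conclusion is put in the form of \cite{AK}.

Several ingredients are borrowed. The flow of effective potentials is Polchinski's \cite{Po}; for its probabilistic form see \cite{BG,BBD,BCG}. Splitting the force into an explicit part and a remainder that solves a backward equation is the method of \cite{DFG,GM}, related to \cite{Du}. The maximum principle is applied to a coarse-grained equation in \cite{MoW}, and it is combined with a flow equation by Duch, Gubinelli and Rinaldi \cite{DGR}; see also \cite{CG}. The papers \cite{GM} and \cite{DGR} are the closest to ours. The first concerns the sine-Gordon model, and the second applies the flow to the singular dynamics, whereas we apply it to the measure. Thresholds for large fields that grow with the scale go back to \cite{GJ73,Ben}. We also use the subtraction of the Ornstein--Uhlenbeck process \cite{DPD} and the time reversal argument of Lyons and Zheng \cite{LZ}. Non-Gaussianity is detected by a fourth cumulant at small distances, as in \cite{GH,AK}. Switching off the interaction near the plane of reflection was used in two dimensions in \cite{DDJ}. What appears to be new is the induction on moments through the dynamics of the effective measures, its initial step, and the estimate that permits the switching off in three dimensions.

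\subsection{Setting and Main theorems}

Fix $m_0>0$ and $\lambda>0$, and put $A:=m_0^2-\triangle$ and $G:=(2A)^{-1}$. Let $\mu_0$ be the centered Gaussian measure on $\cS'=\cS'(\R^3)$ with covariance $G$. Let $\psi$ and $\rho$ be smooth non-negative functions on $\R^3$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$, with $\psi$ even. For $M,N\in{\mathbb N}$ let $P_N$ be the Fourier multiplier with symbol $\psi(2^{-N}\xi)$, and let $\rho_M:=\rho(\cdot/M)$. With the usual radial Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, and a weight $w$, set
\[
\|\phi\|_{B^s_p(w)}:=\sup_j2^{js}\|\Delta_j\phi\|_{L^p(w\,dx)} .
\]
We fix $\sigma>3$ and put $\nu(x):=(1+|x|^2)^{-\sigma/2}$.

Time is denoted by $\tau$, since $s$ and $t$ will be scales. Let $W$ be a two-sided cylindrical Brownian motion on $L^2(\R^3)$, and let $Z_\tau:=\int_{-\infty}^\tau e^{-(\tau-\tau')A}dW_{\tau'}$. The renormalization terms are $C_1^{(N)}:=E[(P_NZ_0)(x)^2]$ and
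\begin{equation}\label{eq:C2}
C_2^{(M,N)}(x):=\sum_{|i-j|\le1}E\Big[\Delta_i{\mathcal Z}_0(x)\int_0^\infty\Delta_je^{-\tau A}P_N^2{\mathcal Z}_{-\tau}(x)\,d\tau\Big],
\end{equation}
where ${\mathcal Z}_\tau:=\rho_M^2((P_NZ_\tau)^2-C_1^{(N)})$. With $C_*:=C_1^{(N)}-3\lambda C_2^{(M,N)}$ define
\[
U_{M,N}(\phi):=\lambda\int\rho_M^4\Big\{\frac14(P_N\phi)^4-\frac32C_*(P_N\phi)^2\Big\}dx,
\]
and let $\mu_{M,N}$ be the probability measure proportional to $e^{-2U_{M,N}}\mu_0$. Let $X^{M,N}$ be the mild solution of
\begin{equation}\label{eq:SQE}
dX=-AX\,d\tau-\lambda P_N\big[\rho_M^4\big((P_NX)^3-3C_*P_NX\big)\big]d\tau+dW,\qquad\tau\ge0,
\end{equation}
whose initial value has law $\mu_{M,N}$ and is independent of the noise. Lemma \ref{lem:dyn} shows that it exists, is unique, and is stationary.

\begin{rem}\rm
This is the setting of \cite{AK}, with two misprints corrected. First, the density is printed there as $e^{-U_{M,N}}$, but the invariant measure of \eqref{eq:SQE} has density $e^{-2U_{M,N}}$. Second, $C_2^{(M,N)}$ is given there both by a closed formula and, in Section 3, by the expectation \eqref{eq:C2}. The closed formula has the dyadic blocks inside a square, which is not what Wick's theorem gives. The proofs in \cite{AK} use the expectation, and so do we.
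\end{rem}

\begin{thm}\label{thm:1}
Let $M_N\to\infty$ be integers with $M_N\le2^{N/15}$ for all large $N$. Let $\varepsilon>0$ and
\[
{\mathcal E}:=B_{4/3}^{-1/2-\varepsilon}(\nu)\cap B_{12/5}^{-1/2-\varepsilon}(\nu^{9/5}).
\]
Then every subsequence of $\{X^{M_N,N}\}$ has a further subsequence that converges in law on $C([0,\infty);{\mathcal E})$. Any limit $X$ is a continuous stationary process on ${\mathcal E}$. Along the same subsequence $\mu_{M_N,N}$ converges weakly to a probability measure $\mu$, which is the law of $X_\tau$ for every $\tau$.
\end{thm}

For a function or distribution $\phi$ put $\phi^\dagger(x):=\phi(-x_1,x_2,x_3)$.

\begin{thm}\label{thm:2}
Every measure $\mu$ obtained in Theorem \ref{thm:1} has the following properties.
\begin{enumerate}
\item\label{it:rot} If $\psi$ and $\rho$ are radial, then $\mu$ is invariant under ${\rm O}(3)$.
\item\label{it:rp} If $\psi^\dagger=\psi$ and $\rho^\dagger=\rho$, then $\int\overline{F(\phi^\dagger)}F(\phi)\,\mu(d\phi)\ge0$ for every finite complex linear combination $F$ of functions $e^{i\la\phi,\gamma\ra}$ with $\gamma\in\cS$ supported in $\{x_1>0\}$.
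\item\label{it:supp} For $p\in[2,\infty)$ and $q\in[1,\infty)$ we have $\int\|\phi\|^q_{B_p^{-1/2-\varepsilon}(\nu^{p/2})}\mu(d\phi)<\infty$. In particular $\mu$ is carried by each of these spaces.
\item\label{it:ng} $\mu$ is not Gaussian.
\end{enumerate}
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{AK}, where $M_N=o(2^{\delta N})$ is assumed for every $\delta>0$ and where $q=2$. No result of \cite{AK}, or of any other paper on interacting fields, is used below. Apart from basic Gaussian, Fourier and stochastic calculus we need Kolmogorov's criterion, the inequalities of Kato and Pinsker, and the reflection positivity of $\mu_0$. They are recalled where they are applied.

The paper is organized as follows. Section \ref{sec:scale} introduces the scale decomposition and proves estimate (i) of the outline. Section \ref{sec:dyn} provides the dynamics and the maximum principle needed for (ii). Section \ref{sec:ind} carries out the induction. Theorems \ref{thm:1} and \ref{thm:2} are deduced in Sections \ref{sec:tight} and \ref{sec:prop}. The Appendix compares $C_2^{(M,N)}$ with the usual mass counterterm.

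\section{Scale decomposition and estimates of the effective force}\label{sec:scale}

\subsection{Scale decomposition and the effective potential}

Let $T:=2^N$, $M\le T^{1/15}$ and $\Lambda:=\{|x|\le2M\}$. For use in Section \ref{sec:rp} we allow a general coupling function $g$ and a general finite mass shift $b$. These are Borel functions satisfying
\begin{equation}\label{eq:class}
0\le g\le\bar g\,1_\Lambda,\qquad|b|\le\bar g
\end{equation}
with a fixed constant $\bar g$. Constants, including those implicit in $\lesssim$, may depend on $\bar g$, $\lambda$, $m_0$, $\psi$ and $\rho$. They depend on no other parameter, in particular not on the order of a moment, unless this is indicated. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and
\[
[k]_p:=\sup_x\|k(x)\|_p
\]
for a random field $k$. Minkowski's inequality gives $[K*k]_p\le\|K\|_{L^1}[k]_p$. In particular $[\nabla k]_p\lesssim t[k]_p$ if the spectrum of $k$, that is, the support of its Fourier transform, lies in $\{|\xi|\le3t\}$.

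Fix a smooth, radial, radially non-increasing function $\chi$, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. For $1\le t\le T$ let $\Pi_t$ be the multiplier with symbol $\psi(\xi/T)\chi(\xi/t)$. This symbol equals $1$ for $|\xi|\le t$, and $\Pi_T=P_N$. Put
\[
G_t:=\Pi_t^2G,\qquad\dot G_t:=\partial_tG_t,\qquad D_t:=G_T-G_t,\qquad c_t:=G_t(0)\lesssim t .
\]
We identify these operators with their kernels, and $D_t^n$ denotes the pointwise power of the kernel. The symbol of $\dot G_t$ is supported in $2t\le|\xi|\le3t$, and its derivatives of order $n$ are $O(t^{-3-n})$. Hence
\[
|\dot G_t(x)|+t^{-1}|\nabla\dot G_t(x)|\lesssim(1+t|x|)^{-5},\qquad|D_t(x)|\lesssim|x|^{-1}(1+t|x|)^{-4}.
\]
Integrating, and using $\partial_tD_t^3=-3D_t^2\dot G_t$ for the last bound, we get
\begin{equation}\label{eq:ker}
\begin{gathered}
\|\dot G_t\|_{L^1}+t^{-1}\|\nabla\dot G_t\|_{L^1}\lesssim t^{-3},\qquad\|D_t\|_{L^1}\lesssim t^{-2},\\
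\|D_t^2\|_{L^1}+\big\||x|D_t^3\big\|_{L^1}\lesssim t^{-1},\qquad\|D_1^3-D_t^3\|_{L^1}\lesssim\log t .
\end{gathered}
\end{equation}

Under a probability $\PP_0$ let $(\Phi_t)_{1\le t\le\infty}$ be a continuous centered Gaussian process with independent increments, such that the covariance of $\Phi_t$ is $G$ times the multiplier $\chi(\xi/t)^2$. Let $(\cF_t)$ be its filtration. Then $\Phi:=\Phi_\infty$ has law $\mu_0$. For $t\le T$ the field $\varphi_t:=P_N\Phi_t$ is smooth, has covariance $G_t$, and has spectrum in $\{|\xi|\le3t\}$. Moreover $\varphi_T=P_N\Phi$, and
\begin{equation}\label{eq:low}
\la\Phi,\gamma\ra=\la\varphi_t,\gamma\ra\quad\text{if $\gamma\in\cS$ has spectrum in }\{|\xi|\le t\}.
\end{equation}

Let $H_n(\cdot\,;c)$ be the monic Hermite polynomials with variance $c$. Define
\[
V(\varphi):=\int g\Big\{\frac14H_4(\varphi;c_T)+\frac\beta2H_2(\varphi;c_T)\Big\}dx,\qquad\beta:=6D_1^3*g+b,
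\]
and let $\PP$ be the probability proportional to $e^{-V(\varphi_T)}\PP_0$. Expectations under $\PP$ and $\PP_0$ are written $E$ and $E_0$, and the norms $\|\cdot\|_p$ refer to $\PP$. By Proposition \ref{prop:A}, the choice
\begin{equation}\label{eq:choice}
g=2\lambda\rho_M^4,\qquad\beta=9\lambda C_2^{(M,N)}
\end{equation}
satisfies \eqref{eq:class} with $\bar g$ independent of $M$ and $N$. For this choice $V(P_N\phi)-2U_{M,N}(\phi)$ is constant, so $\Phi$ has law $\mu_{M,N}$ under $\PP$.

We begin with a crude bound. Since $|\beta|\lesssim\log T$ and $M^3T^2\le T^{11/5}$, we have $V\ge-q_0$ with $q_0=CT^{11/5}$. Since $E_0V(\varphi_T)=0$, Jensen's inequality gives $d\PP/d\PP_0\le e^{q_0}$. Therefore every random variable $Y$ satisfies
\begin{equation}\label{eq:crude}
\|Y\|_p\le\|Y\|_{p+q_0}\le e\,\|Y\|_{L^{p+q_0}(\PP_0)} .
\end{equation}
In particular, all the moments below are finite.

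Let $\zeta_t:=\varphi_T-\varphi_t$ and $f_T(\varphi):=H_3(\varphi;c_T)+\beta\varphi$. For a deterministic continuous function $\varphi$ define the effective potential and the effective force by
\[
e^{-V_t(\varphi)}:=E_0\,e^{-V(\varphi+\zeta_t)},\qquad f_t(\varphi):=e^{V_t(\varphi)}E_0\big[f_T(\varphi+\zeta_t)e^{-V(\varphi+\zeta_t)}\big].
\]
The function $V_t$ is smooth on $C(\Lambda)$ and bounded below. Its derivatives are bounded on bounded sets, and its gradient is $gf_t$. On $\cF_t$ the density of $\PP$ is proportional to $e^{-V_t(\varphi_t)}$. A functional with index $t$ is evaluated at $\varphi_t$ when no argument is shown. With this convention,
\begin{equation}\label{eq:mart}
f_t=E[f_T\,|\,\cF_t].
\end{equation}

Let $Y$ belong to the Gaussian space generated by $(\Phi_t)$ under $\PP_0$. Let $\partial_Y$ be the derivation determined by $\partial_YY'=E_0[YY']$ on that space, and put $u(x):=E_0[Y\varphi_T(x)]$. For $C^1$-functionals $F$ such that $F$ and $\partial_YF$ have polynomial growth, Gaussian integration by parts gives
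\begin{equation}\label{eq:ibp}
E[YF]=E[\partial_YF]-E[F\la u,gf_T\ra].
\end{equation}

\begin{lem}\label{lem:ibp}
If $Y$ is $\cF_t$-measurable, or if $t=T$, then for $p\ge2$
\[
\|Y\|_p\le(p\,E_0Y^2)^{1/2}+\bar g\,\|u\|_{L^1}[f_t]_p .
\]
\end{lem}

\begin{proof}
Take $F=|Y|^{p-2}Y$ in \eqref{eq:ibp} and replace $f_T$ by $f_t$, using \eqref{eq:mart}. H\"older's inequality gives $\|Y\|_p^2\le p\,E_0Y^2+\|Y\|_p\,\bar g\|u\|_{L^1}[f_t]_p$, which implies the assertion.
\end{proof}

\subsection{Second-order approximation and estimates of the remainder}

Put
\[
\cL:=\partial_t+\frac12\iint\dot G_t(x-y)\frac{\delta^2}{\delta\varphi(x)\delta\varphi(y)}\,dx\,dy .
\]
For a functional $K$ and a field $k$, let $\Gamma_t(K,k)$ be the derivative of $K$ in the direction $\dot G_t*(gk)$. By Girsanov's theorem, $\varphi_t$ has the drift $-\dot G_t*(gf_t)$ under $\PP$. Let $K_t$ be a continuous polynomial in the restriction of $\varphi$ to a compact set, of class $C^1$ in $t$. It\^o's formula gives
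\begin{equation}\label{eq:flow}
E[K_T\,|\,\cF_t]-K_t=E\Big[\int_t^T\big\{\cL K_s-\Gamma_s(K_s,f_s)\big\}ds\,\Big|\,\cF_t\Big].
\end{equation}
The stochastic integral drops out because it is square integrable, by \eqref{eq:crude}.

At scale $t$ we abbreviate $H_n:=H_n(\varphi;c_t)$. The first two orders of perturbation theory for $V_t$ are
\[
V_t^{(1)}(\varphi):=\frac14\int gH_4,\qquad V_t^{(2)}(\varphi):=\frac12\int g\beta H_2-\frac12{\rm Var}_0\big(V_T^{(1)}(\varphi+\zeta_t)\big).
\]
Their gradients are $gf_t^{(1)}$ and $gf_t^{(2)}$, where
\[
f_t^{(1)}:=H_3,\qquad f_t^{(2)}:=\beta\varphi-{\rm Cov}_0\big(f_T^{(1)}(\varphi+\zeta_t),V_T^{(1)}(\varphi+\zeta_t)\big).
\]
Recall that $H_n(\varphi+\zeta;c_T)=\sum_k\binom nkH_{n-k}\,H_k(\zeta;c_T-c_t)$. By the orthogonality of Hermite polynomials, the covariance above equals $3H_2\,D_t*(gH_3)+9\varphi\,D_t^2*(gH_2)+6D_t^3*(g\varphi)$. Inserting the definition of $\beta$, we obtain
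\begin{equation}\label{eq:f2}
\begin{split}
f_t^{(2)}={}&-3H_2\,D_t*(gH_3)-9\varphi\,D_t^2*(gH_2)\\
&+6\int D_t^3(\cdot-y)\,g(y)\big(\varphi(\cdot)-\varphi(y)\big)dy+\big(b+6(D_1^3-D_t^3)*g\big)\varphi .
\end{split}
\end{equation}
This rearrangement is all the mass renormalization that we need.

The operator $\cL$ annihilates $E_0K(\varphi+\zeta_t)$ for every polynomial $K$, and in particular the $H_n$. A covariance is one such expectation minus a product of two. The Leibniz rule therefore gives
\begin{equation}\label{eq:L}
\begin{gathered}
\cL V_t^{(1)}=0,\qquad\cL V_t^{(2)}=\tfrac12\la gf_t^{(1)},\dot G_t*(gf_t^{(1)})\ra,\\
\cL f_t^{(1)}=0,\qquad\cL f_t^{(2)}=\Gamma_t(f_t^{(1)},f_t^{(1)}).
\end{gathered}
\end{equation}
From now on we fix
\[
a:=\frac{11}{20},\qquad\text{so that}\quad\frac12<a<\frac47 .
\]

\begin{lem}\label{lem:power}
Let $p\ge1$, and let $\varphi$ be a random field with spectrum in $\{|\xi|\le3s\}$ and $[\varphi]_{10p}\le s^a$. Then, at $\varphi$ and for every random field $k$,
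\begin{align*}
[f_s^{(1)}]_{2p}&\lesssim s^{3a},&[\Gamma_s(f_s^{(1)},k)]_p&\lesssim s^{2a-3}[k]_{2p},\\
[f_s^{(2)}]_{2p}&\lesssim s^{5a-2},&[\Gamma_s(f_s^{(2)},k)]_p&\lesssim s^{4a-5}[k]_{2p}.
\end{align*}
\end{lem}

\begin{proof}
Since $c_s\lesssim s^{2a}$, we have $[H_n]_{10p/n}\lesssim s^{na}$ for $n\le3$. Also $\|\varphi(x)-\varphi(y)\|_{10p}\lesssim s^{1+a}|x-y|$. By \eqref{eq:ker} and H\"older's inequality, the four terms of \eqref{eq:f2} are bounded by constants times $s^{5a-2}$, $s^{3a-1}$, $s^a$ and $s^a(1+\log s)$. The first dominates the others because $a>1/2$.

Differentiation in a direction $u$ replaces one factor $\varphi$ by $u$. In the estimates it replaces one factor $s^a$ by $[u]_{2p}+s^{-1}[\nabla u]_{2p}$. For $u=\dot G_s*(gk)$ this quantity is $\lesssim s^{-3}[k]_{2p}$.
\end{proof}

Define the remainder $r_t:=f_t-f_t^{(1)}-f_t^{(2)}$, and note that $r_T=0$.

\begin{prop}\label{prop:rem}
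If $p\ge1$ and $[\varphi_s]_{10p}\le s^a$ for all $s\in[t,T]$, then
\[
\sup_{t\le s\le T}[r_s]_p\lesssim t^{7a-4}+t^{2a-2}\sup_{t\le s\le T}[r_s]_{2p}.
\]
\end{prop}

\begin{proof}
Take $K_s=(f_s^{(1)}+f_s^{(2)})(x)$ in \eqref{eq:flow}. By \eqref{eq:mart} the left-hand side is the remainder at $x$. By \eqref{eq:L} the integrand is
\[
-\Gamma_s\big(f_s^{(1)},f_s^{(2)}+r_s\big)-\Gamma_s\big(f_s^{(2)},f_s^{(1)}+f_s^{(2)}+r_s\big).
\]
Lemma \ref{lem:power} bounds its $L^p$-norm by a constant times $s^{7a-5}+s^{2a-3}[r_s]_{2p}$. Both powers are integrable at infinity.
\end{proof}

\section{Approximation equations and a maximum principle}\label{sec:dyn}

Fix $t\in[1,T]$, and let $\pi_t$ be the probability measure proportional to $e^{-V_t(\Pi_t\phi)}\mu_0(d\phi)$. Under $\pi_t$ the field $\Pi_t\phi$ has the law of $\varphi_t$ under $\PP$. The stochastic quantization equation of $\pi_t$ is
\begin{equation}\label{eq:eff}
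dX=-AX\,d\tau-\tfrac12\Pi_t\big[gf_t(\Pi_tX)\big]d\tau+dW .
\end{equation}
For $t=T$ and the choice \eqref{eq:choice}, this is \eqref{eq:SQE}. The next lemma is classical, and we include the argument.

\begin{lem}\label{lem:dyn}
With initial law $\pi_t$, equation \eqref{eq:eff} has a unique global mild solution. It is stationary and reversible. For $\gamma\in\cS$ and $p\ge1$,
\begin{equation}\label{eq:LZ}
\|\la X_\tau-X_{\tau'},\gamma\ra\|_p\le\sqrt{p\,|\tau-\tau'|}\;\|\gamma\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Subtract from $X$ the Ornstein--Uhlenbeck process started at $X_0$. The difference $v$ solves a locally Lipschitz ordinary differential equation in the space of $L^2$-functions with spectrum in $\{|\xi|\le3t\}$. So there is a unique solution up to an explosion time $\tau_*$, and it is Markov.

Put $U:=V_t\circ\Pi_t$. Apply Girsanov's theorem up to the exit times of $\Pi_tX$ from balls of $C(\Lambda)$. It shows that the law of $(X_\tau)_{0\le\tau\le S}$ on $\{\tau_*>S\}$ has a density with respect to the law of $(Z_\tau)_{0\le\tau\le S}$. This density is proportional to
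\begin{multline*}
\exp\Big(-U(Z_0)-\frac12\int_0^S\la\nabla U(Z_\tau),dW_\tau\ra-\frac18\int_0^S\|\nabla U(Z_\tau)\|_{L^2}^2d\tau\Big)\\
=\exp\Big(-\frac{U(Z_0)+U(Z_S)}2+\int_0^SJ(Z_\tau)\,d\tau\Big),
\end{multline*}
where the function $J$ comes from It\^o's formula for $U(Z_\tau)$. Since $Z$ is reversible, this sub-probability law is invariant under time reversal. Thus on $\{\tau_*>S\}$ the variables $X_S$ and $X_0$ have the same law, and this law is dominated by $\pi_t$. As $S$ is arbitrary, $E\int_0^{S\wedge\tau_*}\|gf_t(\Pi_tX_\tau)\|_{L^2}\,d\tau<\infty$. Hence $v$ stays bounded on $[0,S\wedge\tau_*)$, and $\tau_*=\infty$. Reversibility and stationarity follow.

By \eqref{eq:eff}, $\la W_\tau-W_{\tau'},\gamma\ra$ is the sum of $\la X_\tau-X_{\tau'},\gamma\ra$ and the time integral of a function of $X$. Reversal of the interval $[\tau',\tau]$ changes the sign of the first term and preserves the second. So the first term is half the difference of two centered Gaussian variables of variance $|\tau-\tau'|\,\|\gamma\|_{L^2}^2$. This gives \eqref{eq:LZ}.
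\end{proof}

By stationarity we extend $X$ and the noise to all $\tau\in\R$. Letting the initial time in the mild formulation tend to $-\infty$, we get
\begin{equation}\label{eq:mild}
X=Z-\Pi_t\,\cI\big(f_t(\Pi_tX)\big),\qquad\cI(k)(\tau):=\frac12\int_{-\infty}^\tau e^{-(\tau-\tau')A}\big[gk(\tau')\big]d\tau' .
\end{equation}
For fields on $(-\infty,\tau_0]\times\R^3$, the supremum in $[\cdot]_p$ is taken over both variables. We write $[\cdot]_{p,\Lambda}$ when $x$ is restricted to $\Lambda$.

\begin{lem}\label{lem:max}
Let $\varphi,z,h$ be random fields on $(-\infty,\tau_0]\times\R^3$ whose norms $[\cdot]_{p,\Lambda}$ are all finite. Suppose that $\varphi=z-\Pi_t^2\,\cI(\varphi^3-h)$. Then for $p\ge1$
\[
[\varphi-z]_p\lesssim[z]_{3p,\Lambda}+[h]_{p,\Lambda}^{1/3}+t^{-2}[\varphi^3-h]_{3p,\Lambda}.
\]
\end{lem}

Deterministic fields are allowed. For them all these norms are supremum norms.

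\begin{proof}
Call the right-hand side $\kappa$; we may assume that $\kappa>0$. Put $u:=-\cI(\varphi^3-h)$ and $y:=\varphi-u=z-(1-\Pi_t^2)u$.

The symbol of $1-\Pi_t^2$ vanishes for $|\xi|\le t$. So this operator is $t^{-4}\triangle^2$ times a convolution whose kernel is bounded in $L^1$; indeed, after rescaling by $t$, the symbol of that convolution is bounded in $H^2(\R^3)$. Hence the kernel of $(1-\Pi_t^2)e^{-\tau A}$ has $L^1$-norm $\lesssim\min\{1,(t^2\tau)^{-2}\}$. Integration in $\tau$ gives
\[
[(1-\Pi_t^2)u]_{3p}\lesssim t^{-2}[\varphi^3-h]_{3p,\Lambda}\le\kappa,\qquad[y]_{3p,\Lambda}\lesssim\kappa .
\]
It remains to show that $[u]_p\lesssim\kappa$. Now $u$ solves the local equation
\[
(\partial_\tau+A)u=-\tfrac g2\big((u+y)^3-h\big).
\]
Kato's inequality says that $(\partial_\tau-\triangle)|u|\le{\rm sgn}(u)(\partial_\tau-\triangle)u$ as distributions whenever $u$ and $(\partial_\tau-\triangle)u$ are locally integrable. We combine it with the elementary bounds
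\[
{\rm sgn}(u)(u+y)^3\ge\tfrac14|u|^3-|y|^3\ge\kappa^2|u|-2\kappa^3-|y|^3 .
\]
With $k:=|y|^3+|h|+2\kappa^3$ and $\omega:=\bar g\kappa^2/2$, the result is
\[
(\partial_\tau+A+\omega)|u|\le\big(\omega-\tfrac g2\kappa^2\big)|u|+\tfrac g2k .
\]
Both sides are almost surely tempered, since $u$ and $gk$ have bounded first moments. We may therefore convolve with the fundamental solution of $\partial_\tau+A+\omega$, which is non-negative and has mass $(m_0^2+\omega)^{-1}$.

Suppose that $\kappa^2[u]_p>[k]_{p,\Lambda}$. Since $\omega-g\kappa^2/2\ge0$, the right-hand side then has $L^p$-norm at most $\omega[u]_p$ at every point. It follows that $[u]_p\le\omega(m_0^2+\omega)^{-1}[u]_p$, which is impossible because $0<[u]_p<\infty$. Hence $[u]_p\le\kappa^{-2}[k]_{p,\Lambda}\lesssim\kappa$.
\end{proof}

\section{Bounds for the behaviour of $\varphi_t$ in $t$}\label{sec:ind}

Lemma \ref{lem:max} improves a bound on $\varphi$ only if $\varphi$ is already smaller than $t$. To enter this regime at $t=T$, we compare the stationary solution with a solution that starts small. The latter stays small by continuity, and the two approach each other by monotonicity.

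\begin{prop}\label{prop:top}
If $T$ is large enough, then $[\varphi_T]_q\le T^a$ for $q=T^{1/50}$.
\end{prop}

\begin{proof}
We shall show that, for $3/5\le\alpha\le8/5$ and $q\le p\le13^2q$,
\begin{equation}\label{eq:boot}
[\varphi_T]_{13p}\lesssim T^\alpha\quad\Longrightarrow\quad[\varphi_T]_p\lesssim T^{(1+\alpha)/3}.
\end{equation}
By \eqref{eq:crude} we have $[\varphi_T]_{13^3q}\lesssim(Tq_0)^{1/2}\lesssim T^{8/5}$. Three applications of \eqref{eq:boot} give the exponents $13/15$, $28/45$ and $73/135$. As $73/135<a$, the proposition follows.

Assume the hypothesis of \eqref{eq:boot}. Let $X$ be the stationary solution for $t=T$, and put
\[
\varphi:=P_NX,\qquad z:=P_NZ,\qquad h:=(3c_T-\beta)\varphi,\qquad R:=\sup_{[-T,0]\times\Lambda}\big(|z|+|h|^{1/3}\big).
\]

{\it Step 1: the size of $R$.} We use the following form of Kolmogorov's criterion. If a continuous field on $[0,1]^4$ satisfies $\|k(y)-k(y')\|_n\le|y-y'|^{1/2}$ for some $n\ge13$, then its oscillation is bounded in $L^n$ by an absolute constant.

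Cover $[-T,0]\times\Lambda$ by $O(T^{18})$ cubes of side $T^{-4}$. We have $[\nabla\varphi]_{13p}\lesssim T^{1+\alpha}$. By \eqref{eq:LZ}, the time increments of $\varphi$ have $L^{13p}$-norm $\lesssim(pT^3|\tau-\tau'|)^{1/2}$. So the oscillation of $\varphi$ on each cube is $O(1)$ in $L^{13p}$, and the same holds for $z$. Taking the maximum over the cubes costs a factor $T^{18/(13p)}\lesssim1$. Since $[z]_{13p}\lesssim\sqrt{pT}\lesssim T^{51/100}$ and $|h|\lesssim T|\varphi|$, we obtain
\begin{equation}\label{eq:R}
\|R\|_{13p}\lesssim T^{(1+\alpha)/3}\le T^{13/15}.
\end{equation}

{\it Step 2: comparison.} Regard $z$ and $h$ as given, and consider the equation
\[
(\partial_\tau+A)w=-\tfrac12P_N\big[g\big((z+P_Nw)^3-h\big)\big]
\]
in $L^2(\R^3)$. By \eqref{eq:mild}, $v:=X-Z$ is a solution. Let $w$ be the solution with $w(-T)=0$. The cube is increasing and $P_N$ is symmetric, so pairing the equation for $v-w$ with $v-w$ gives
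\[
\|v(\tau)-w(\tau)\|_{L^2}\le e^{-m_0^2(\tau+T)}\|v(-T)\|_{L^2}.
\]
In particular $w$ exists on all of $[-T,0]$. By \eqref{eq:mild}, $\|v(-T)\|_{L^2}$ has $L^p$-norm $\lesssim M^{3/2}T^{3\alpha}$. As $P_N$ maps $L^2$ to $L^\infty$ with norm $O(T^{3/2})$, we conclude that
\begin{equation}\label{eq:vw}
[P_N(v-w)(0)]_p\lesssim1 .
\end{equation}

{\it Step 3: the size of $w$.} Extend $z$, $h$ and $w$ by zero to times before $-T$. Apply Lemma \ref{lem:max}, path by path, to $z+P_Nw$, $z$ and $h$. It shows that $n(\tau):=\sup_{[-T,\tau]\times\R^3}|P_Nw|$ satisfies
\[
n(\tau)\le C\big(R+T^{-2}(n(\tau)+R)^3\big),\qquad-T\le\tau\le0 .
\]
Choose $c>0$ with $c^2(2C+1)^3<1$. If $0<R\le cT$, then $n$ cannot take the value $2CR$. Since $n$ is continuous and $n(-T)=0$, it follows that $n(0)\le2CR$. Hence, almost surely,
\[
|\varphi(0,x)|\le|z(0,x)|+2CR+|P_N(v-w)(0,x)|+|\varphi(0,x)|\,(R/cT)^{12},
\]
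where the last term takes care of the event $R>cT$. By H\"older's inequality and \eqref{eq:R}, that term has $L^p$-norm $\lesssim T^{8/5}T^{-24/15}=1$. Together with \eqref{eq:R} and \eqref{eq:vw}, this proves \eqref{eq:boot}.
\end{proof}

We now come to the estimate from which both main theorems follow.

\begin{thm}\label{thm:key}
For every $p\ge1$ there is $t_p$, independent of $M$, $N$ and of the functions $g,b$ in \eqref{eq:class}, such that for $t_p\le t\le T$
\[
[\varphi_t]_p\le t^a,\qquad[f_t]_p\lesssim t^{3a},\qquad[f_t-f_t^{(1)}]_p\lesssim t^{5a-2}.
\]
\end{thm}

\begin{proof}
Consider the statement
\[
({\rm I}_t)\qquad\qquad[\varphi_s]_q\le s^a\quad\text{and}\quad[r_s]_q\le1\quad\text{for all }s\in[t,T],\quad\text{where }q=t^{1/50}.
\]
Since $r_T=0$, Proposition \ref{prop:top} gives $({\rm I}_T)$ for large $T$. Put $L:=300^{50}$, so that $(t/L)^{1/50}=q/300$. We show that $({\rm I}_t)$ implies $({\rm I}_{t/L})$ whenever $t$ is at least some constant $t_0\ge L$.

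Assume $({\rm I}_t)$. Write $f_t=\varphi_t^3-h$ with $h=3c_t\varphi_t-f_t^{(2)}-r_t$. By Lemma \ref{lem:power},
\[
[f_t]_{q/5}\lesssim t^{3a},\qquad[h]_{q/5}\lesssim t^{1+a}.
\]
Both fields are functions of $\varphi_t$. So the same bounds hold when $\varphi_t$ is replaced by $\Pi_tX_\tau$, where $X$ is the stationary solution of \eqref{eq:eff}. By \eqref{eq:mild}, Lemma \ref{lem:max} applies with $\varphi=\Pi_tX$ and $z=\Pi_tZ$. It gives
\[
[\varphi_t]_{q/15}\lesssim\sqrt{qt}+t^{(1+a)/3}+t^{3a-2}\lesssim t^{31/60}.
\]
For $s\in[t/L,t]$ apply Lemma \ref{lem:ibp} to $Y=\varphi_t(x)-\varphi_s(x)$. Here $\|u\|_{L^1}=\|G_t-G_s\|_{L^1}\lesssim s^{-2}$, so that
\[
[\varphi_t-\varphi_s]_{q/15}\lesssim\sqrt{qt}+s^{-2}t^{3a}\lesssim t^{31/60}.
\]
Since $31/60<a$ and $L$ is a constant, we conclude for large $t_0$ that
\[
[\varphi_s]_{q/15}\le s^a\quad\text{for all }s\in[t/L,T].
\]

Next put $\varrho(p):=\sup_{t/L\le s\le T}[r_s]_p$. For $s\le t$ we have $[f_s]_{q/75}\le[f_t]_{q/75}$ by \eqref{eq:mart}. Together with Lemma \ref{lem:power} and $({\rm I}_t)$ this gives $\varrho(q/75)\lesssim t^{3a}$. Two applications of Proposition \ref{prop:rem} now yield
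\[
\varrho(q/150)\lesssim t^{5a-2},\qquad\varrho(q/300)\lesssim t^{7a-4}.
\]
As $7a-4<0$, we get $\varrho(q/300)\le1$ for large $t_0$. This proves $({\rm I}_{t/L})$.

Finally, let $t\in[t_0,T]$. The interval $(t/L,t]$ contains a point $t'=TL^{-n}$ with $n\ge0$, and $({\rm I}_{t'})$ holds by induction. So $[\varphi_t]_{10p}\le t^a$ and $[r_t]_{10p}\le1$ as soon as $t\ge L(10p)^{50}$. Lemma \ref{lem:power} gives the remaining bounds.
\end{proof}

\section{Tightness of the laws of $\{X^{M,N}\}$}\label{sec:tight}

\begin{prop}\label{prop:mom}
For every $q\ge2$ there is $C_q$ such that, uniformly in $M$, $N$, $g$ and $b$,
\[
[\Delta_j\Phi]_q\le C_q2^{j/2}\quad(j\ge-1),\qquad\|\la\Phi,\gamma\ra\|_q\le C_q\big(\|\gamma\|_{L^1}+\|\nabla\gamma\|_{L^1}\big)\quad(\gamma\in\cS).
\]
\end{prop}

\begin{proof}
Let $Y=\Delta_j\Phi(x)$, so that $E_0Y^2\lesssim2^j$. If $T<t_q$, the first bound follows from \eqref{eq:crude}. Otherwise let $t:=\min\{T,\max\{2^{j+2},t_q\}\}$. By \eqref{eq:low}, Lemma \ref{lem:ibp} applies, with $\|u\|_{L^1}=\|P_NG\Delta_j\delta_x\|_{L^1}\lesssim2^{-2j}$. Hence Theorem \ref{thm:key} gives
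\[
\|Y\|_q\lesssim\sqrt q\,2^{j/2}+2^{-2j}t^{3a}\le C_q2^{j/2}.
\]
The second bound follows from $\la\Phi,\gamma\ra=\sum_{|i-j|\le1}\la\Delta_i\Phi,\Delta_j\gamma\ra$ and $\|\Delta_j\gamma\|_{L^1}\lesssim2^{-j}(\|\gamma\|_{L^1}+\|\nabla\gamma\|_{L^1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Discard the finitely many $N$ with $M_N>2^{N/15}$, and write $X^N:=X^{M_N,N}$. Let $\kappa:=\min\{1,\varepsilon/3\}$. By stationarity, Proposition \ref{prop:mom} and \eqref{eq:LZ},
\[
[\Delta_j(X^N_\tau-X^N_{\tau'})]_q\le C_q\min\big\{2^{j/2},2^{3j/2}|\tau-\tau'|^{1/2}\big\}\le C_q2^{j(1/2+\kappa)}|\tau-\tau'|^{\kappa/2}.
\]
Put $w_\alpha:=(1+|x|^2)^{-\alpha/2}$, and fix $p\in[1,\infty)$ and $\alpha>\alpha'>3$. For $q\ge p$ we integrate against $w_{\alpha'}$ by Minkowski's inequality, and then sum over $j$. With ${\mathcal E}':=B_p^{-1/2-2\kappa}(w_{\alpha'})$ this gives
\[
\big\|\,\|X_0^N\|_{{\mathcal E}'}\big\|_q\le C',\qquad\big\|\,\|X^N_\tau-X^N_{\tau'}\|_{{\mathcal E}'}\big\|_q\le C'|\tau-\tau'|^{\kappa/2},
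\]
where $C'$ does not depend on $N$. Take $q>2/\kappa$. On each bounded time interval, Kolmogorov's criterion then bounds a H\"older norm of $X^N$ with values in ${\mathcal E}'$, in $L^q$ and uniformly in $N$.

The embedding of ${\mathcal E}'$ in $B_p^{-1/2-\varepsilon}(w_\alpha)$ is compact. Indeed, on a bounded subset of ${\mathcal E}'$, large $j$ and large $|x|$ contribute uniformly little to the weaker norm. Moreover each block is locally bounded and equicontinuous, because it is reproduced by convolution with a Schwartz function.

By the Arzel\`a--Ascoli theorem the laws of $X^N$ are tight on $C([0,\infty);B_p^{-1/2-\varepsilon}(w_\alpha))$. The choices $(p,\alpha)=(4/3,\sigma)$ and $(12/5,9\sigma/5)$ give tightness on $C([0,\infty);{\mathcal E})$, and Prokhorov's theorem provides convergent subsequences. Time shifts and evaluations are continuous on this space. Hence stationarity passes to the limit, and the marginals $\mu_{M_N,N}$ converge to the marginal of $X$.
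\end{proof}

\section{Properties of the $\Phi^4_3$-measure obtained in Theorem \ref{thm:1}}\label{sec:prop}

In this section $M=M_N$, and $N\to\infty$ along the subsequence that defines $\mu$.

\subsection{Rotation and reflection invariance}

\begin{proof}[Proof of Theorem \ref{thm:2}\ref{it:rot}]
The law of $Z$ and the blocks $\Delta_j$ are invariant under ${\rm O}(3)$. By \eqref{eq:C2}, an orthogonal map that preserves $\psi$ and $\rho$ also preserves $C_2^{(M,N)}$. It therefore preserves $U_{M,N}$, the measure $\mu_{M,N}$, and the limit $\mu$.
\end{proof}

\subsection{Reflection positivity of the limit measure}\label{sec:rp}

We modify $\mu_{M,N}$ in two steps, neither of which changes the limit. First we switch off the interaction in a thin slab. Then we truncate the kernel of $P_N$ so that it does not reach across the slab.

Let $g$ and $b$ be given by \eqref{eq:choice}, and let $\ell:=T^{-2/3}$. For $\theta\in[0,1]$ let $\PP^{(\theta)}$ be the measure of Section \ref{sec:scale} built from the same $b$ and the coupling function
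\[
g^{(\theta)}:=\big(1-\theta\,1_{\{|x_1|\le\ell\}}\big)g .
\]
These pairs satisfy \eqref{eq:class}, so all the preceding estimates hold uniformly in $\theta$.

\begin{lem}\label{lem:slab}
Let $t_{10}\le t\le T$, and let $F$ be $\cF_t$-measurable with $|F|\le1$. Then
\[
|E^{(1)}F-E^{(0)}F|\lesssim t^{4a}\,T^{-2/15}.
\]
\end{lem}

\begin{proof}
We drop the index $\theta$ and denote $\partial_\theta$, at fixed field, by a prime. Then $\delta:=\|g'\|_{L^1}\lesssim M^2\ell\le T^{-8/15}$. Put $K_s:=(V_s^{(1)}+V_s^{(2)})'$. Since $K_T=V'$,
\begin{equation}\label{eq:cov}
\partial_\theta E[F]=-{\rm Cov}\big(F,\,E[K_T\,|\,\cF_t]\big).
\end{equation}
We show that this conditional expectation is nearly constant.

By \eqref{eq:f2}, each term of $(gf_s^{(2)})'(x)$ contains exactly one factor $g'$, either at $x$ or at the integration variable $y$. The kernels depend only on $x-y$. So integrating the estimates in the proof of Lemma \ref{lem:power} over $x$ gives, for $s\ge t$,
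\begin{equation}\label{eq:prime}
\int\|(gf_s^{(1)})'(x)\|_2\,dx\lesssim\delta s^{3a},\qquad\int\|(gf_s^{(2)})'(x)\|_2\,dx\lesssim\delta s^{5a-2}.
\end{equation}
By \eqref{eq:L} we have $\cL K_s=\la(gf_s^{(1)})',\dot G_s*(gf_s^{(1)})\ra$. Hence the integrand in \eqref{eq:flow} equals
\[
-\big\la(gf_s^{(1)})',\dot G_s*\big(g(f_s-f_s^{(1)})\big)\big\ra-\big\la(gf_s^{(2)})',\dot G_s*(gf_s)\big\ra .
\]
By \eqref{eq:prime}, \eqref{eq:ker} and Theorem \ref{thm:key}, its $L^1$-norm is $\lesssim\delta s^{8a-5}$.

For $s=t$, the bounds \eqref{eq:prime} also hold at the fields $\eta\varphi_t$ with $0\le\eta\le1$. Integrating the gradient of $K_t$ along this segment gives $\|K_t(\varphi_t)-K_t(0)\|_1\lesssim\delta t^{4a}$. Since $8a-4=2/5$, we find
\[
\big\|E[K_T\,|\,\cF_t]-K_t(0)\big\|_1\lesssim\delta\,(t^{4a}+T^{2/5})\lesssim t^{4a}\,T^{-2/15}.
\]
The constant $K_t(0)$ does not contribute to \eqref{eq:cov}. Integration in $\theta$ completes the proof.
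\end{proof}

Let $V$ now be the potential for $\theta=1$. Let $k$ be the kernel of $P_N$, and put
\[
\tilde k(x):=k(x)\chi(4x/\ell),\qquad\tilde\varphi:=\tilde k*\Phi .
\]
Let $\tilde\PP$ be the probability proportional to $e^{-V(\tilde\varphi)}\PP_0$.

\begin{lem}\label{lem:trunc}
The total variation distance between $\tilde\PP$ and $\PP^{(1)}$ tends to $0$.
\end{lem}

\begin{proof}
We have $k=T^3k_0(T\cdot)$ with a fixed $k_0\in\cS$, and $T\ell=T^{1/3}$. Hence $\|k-\tilde k\|_{L^2}\le C_nT^{-n}$ for every $n$. Put $R:=V(\varphi_T)-V(\tilde\varphi)$. By H\"older's inequality and Gaussian moment bounds,
\[
\|R\|_{L^q(\PP_0)}\le C_nq^2T^{-n}\qquad\text{for all $q\ge1$ and all $n$}.
\]
In particular $E_0V(\tilde\varphi)\le1$ for large $T$, so that $d\tilde\PP/d\PP_0\le e^{q_0+1}$. As in \eqref{eq:crude},
\[
\tilde E|R|+E^{(1)}|R|\le2e\,\|R\|_{L^{q_0+1}(\PP_0)}\longrightarrow0 .
\]
The relative entropies ${\rm Ent}(\tilde\PP|\PP^{(1)})$ and ${\rm Ent}(\PP^{(1)}|\tilde\PP)$ are non-negative, and their sum is $\tilde ER-E^{(1)}R$. Pinsker's inequality, $2\,d_{\rm TV}^2\le{\rm Ent}$, gives the assertion.
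\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}\ref{it:rp}]
If $\gamma\in\cS$ has compact spectrum, then \eqref{eq:low} and Lemma \ref{lem:slab}, with $t$ fixed, show that
\[
E^{(1)}e^{i\la\Phi,\gamma\ra}\longrightarrow\int e^{i\la\phi,\gamma\ra}\mu(d\phi).
\]
By density and Proposition \ref{prop:mom} this extends to all $\gamma\in\cS$. By Lemma \ref{lem:trunc} it also holds for $\tilde E$. The function $\overline{F(\phi^\dagger)}F(\phi)$ is a linear combination of such exponentials, so it suffices to prove the inequality under $\tilde\PP$.

The functions $g^{(1)}$, $\beta$ and $\tilde k$ are invariant under $\dagger$, and $g^{(1)}$ vanishes for $|x_1|\le\ell$. Hence $V(\tilde\varphi)=V_+(\Phi)+V_+(\Phi^\dagger)$, where $V_+$ is the part of the integral over $\{x_1>\ell\}$. The kernel $\tilde k$ is supported in $\{|x|\le3\ell/4\}$. So $V_+$ is measurable with respect to the $\sigma$-field $\cF_+$ generated by the test functions supported in $\{x_1>0\}$.

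The free field is reflection positive: $E_0[\overline{\Psi(\Phi^\dagger)}\Psi(\Phi)]\ge0$ for every bounded $\cF_+$-measurable $\Psi$ (see \cite[Sections 6.2 and 7.10]{GJ}). The choice $\Psi=Fe^{-V_+}$ gives $\tilde E[\overline{F(\Phi^\dagger)}F(\Phi)]\ge0$.
\end{proof}

\subsection{Support of the limit measure}

\begin{proof}[Proof of Theorem \ref{thm:2}\ref{it:supp}]
The map $\phi\mapsto\Delta_j\phi(x)$ is continuous on ${\mathcal E}$, so the first bound of Proposition \ref{prop:mom} holds under $\mu$. We may assume that $q\ge p$. By Minkowski's inequality,
\[
\big\|\,\|\phi\|_{B_p^{-1/2-\varepsilon}(\nu^{p/2})}\big\|_{L^q(\mu)}\le C_q\Big(\int\nu^{p/2}dx\Big)^{1/p}\sum_{j\ge-1}2^{-\varepsilon j}<\infty .\qedhere
\]
\end{proof}

\subsection{Non-Gaussianity of the limit measure}

\begin{proof}[Proof of Theorem \ref{thm:2}\ref{it:ng}]
Fix a real function $u_1\in\cS\setminus\{0\}$ with spectrum in the unit ball. For $t_{12}\le t\le T$ let $u:=n_t\,t^{1/2}u_1(t\,\cdot)$, where $n_t>0$ is chosen so that $\la u,2Au\ra=1$. Then $n_t$ has a positive limit as $t\to\infty$, and for some $c>0$
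\[
\|u\|_{L^1}\lesssim t^{-5/2},\qquad\|u\|_{L^\infty}\lesssim t^a,\qquad\int u^4\ge c\,t^{-1}.
\]
Put $Y:=\la\Phi,2Au\ra=\la\varphi_t,2Au\ra$. Then $\partial_YY=1$ and $\partial_Y\varphi_t=\partial_Y\varphi_T=u$. Let $\eta:=\la u,gf_t\ra$ and $\eta_1:=\la u,gf_t^{(1)}\ra$. Lemma \ref{lem:ibp} and Theorem \ref{thm:key} give $\|Y\|_6\lesssim1$ and, for $k=0,1,2$,
\[
\|\eta\|_4+\|\partial_Y^k\eta_1\|_4\lesssim t^{3a-5/2}=t^{-17/20},\qquad\|\eta-\eta_1\|_2\lesssim t^{5a-9/2}=t^{-7/4}.
\]
Write $h_n:=H_n(Y;1)$, so that $h_{n+1}=Yh_n-\partial_Yh_n$. For a polynomial $F$ in $\varphi_t$, \eqref{eq:ibp} and \eqref{eq:mart} give
\[
E[h_{n+1}F]=E[h_n\,\partial_YF]-E[h_nF\eta].
\]
The choice $F=1$ yields $Eh_2=O(t^{-17/20})$ and $Eh_4=-E[h_3\eta_1]+O(t^{-7/4})$. The choices $F=\eta_1$, $\partial_Y\eta_1$, $\partial_Y^2\eta_1$ yield in turn
\[
E[h_3\eta_1]=\partial_Y^3\eta_1+O(t^{-17/10})=6\int gu^4+O(t^{-17/10}).
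\]
Therefore, uniformly in $N$,
\[
EY^4-3(EY^2)^2=Eh_4-3(Eh_2)^2=-12\lambda\int\rho_M^4u^4+O(t^{-17/10}).
\]
Let $N\to\infty$ with $t$ fixed. The moments converge by Proposition \ref{prop:mom}, and $\rho_M\to1$ boundedly. Under $\mu$ the variable $\la\phi,2Au\ra$ is symmetric, and its fourth cumulant is at most $-12\lambda c\,t^{-1}+O(t^{-17/10})$. This is negative for large $t$, so the variable is not Gaussian.
\end{proof}

\appendix
\section{Appendix}

\begin{prop}\label{prop:A}
Let $g=2\lambda\rho_M^4$. Then $9\lambda C_2^{(M,N)}-6D_1^3*g$ is bounded uniformly in $x$, $M$ and $N$.
\end{prop}

\begin{proof}
Let $S_\tau$ be the kernel of $G_Te^{-\tau A}$. By Wick's theorem,
\[
E[{\mathcal Z}_0(x){\mathcal Z}_{-\tau}(y)]=2\rho_M^2(x)\rho_M^2(y)S_\tau(x-y)^2 .
\]
Write $2S_\tau(x)^2=\int e^{i\xi\cdot x}\Upsilon_\tau(\xi)\,d\xi$ and $\rho_M^2(x)=\int e^{ik\cdot x}\vartheta(k)\,dk$. Then
\[
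0\le\Upsilon_\tau(\xi)\lesssim\int\frac{d\xi'}{(1+|\xi'|^2)(1+|\xi-\xi'|^2)}\lesssim\frac1{1+|\xi|},\qquad\int(1+|k|)^3|\vartheta(k)|\,dk\lesssim1 .
\]
Let $d_j$ be the symbol of $\Delta_j$, and put $\omega(\xi,\xi'):=\sum_{|i-j|\le1}d_i(\xi)d_j(\xi')$. Then $0\le\omega\le1$ and $\omega(\xi,\xi)=1$. Formula \eqref{eq:C2} becomes
\begin{gather*}
C_2^{(M,N)}(x)=\iint\vartheta(k)\vartheta(l)e^{i(k+l)\cdot x}I(k,l)\,dk\,dl,\\
I(k,l):=\int_0^\infty\!\!\int\Upsilon_\tau(\xi)\,\omega(\xi+k,\xi-l)\,\psi\Big(\frac{\xi-l}T\Big)^2e^{-\tau(m_0^2+|\xi-l|^2)}\,d\xi\,d\tau .
\end{gather*}
Let $n:=1+|k|+|l|$. The region $|\xi|\le2n$ contributes $O(n^3)$ to both $I(k,l)$ and $I(0,0)$. For $|\xi|>2n$, the mean value theorem bounds the difference of the two integrands by a constant times $n|\xi|^{-2}e^{-\tau|\xi|^2/8}$, whose integral over that region is $O(1)$. Hence $|I(k,l)-I(0,0)|\lesssim n^3$, and
\[
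C_2^{(M,N)}=\rho_M^4\,I(0,0)+O(1).
\]
The kernel of $P_N^2e^{-\tau A}$ is $-2\partial_\tau S_\tau$, so
\[
I(0,0)=-4\int_0^\infty\!\!\int S_\tau^2\,\partial_\tau S_\tau\,dx\,d\tau=\frac43\int G_T(x)^3\,dx .
\]
Thus $9\lambda C_2^{(M,N)}=6g\int G_T(x)^3dx+O(1)$. Next, $G_T=D_1+G_1$ with $|G_1(x)|\lesssim(1+|x|)^{-5}$, so \eqref{eq:ker} gives $\int G_T(x)^3dx=\int D_1^3+O(1)$. Finally,
\[
\Big|D_1^3*g-g\int D_1^3\Big|\le\|\nabla g\|_{L^\infty}\big\||x|D_1^3\big\|_{L^1}\lesssim1 .\qedhere
\]
\end{proof}

\end{document}
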